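\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\zz}{\mathfrak{z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Stable homotopy type of spaces of Anosov representations]{Stable homotopy type of the space of Anosov surface group representations}
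\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Combining the deformation theory of harmonic bundles with bending, we prove that the space of representations of a closed surface group in $\OO(p,q)$, $\U(p,q)$ or $\Sp(p,q)$ which are Anosov with respect to an isotropic $p$-plane becomes weakly homotopy equivalent to the whole representation space when $q\to\infty$. In particular, this determines its stable connected components.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\geq2$, with fundamental group $\Gamma$, and let $G$ be a real reductive Lie group. Anosov representations, which go back to Labourie \cite{La} and Guichard--Wienhard \cite{GW2}, form an open subset of $\Hom(\Gamma,G)$ made of discrete and faithful representations. In rank one they are the convex cocompact representations. The connected components of $\Hom(\Gamma,G)$ are known for many groups, thanks to the Morse theory of Hitchin \cite{Hi}. Those of the Anosov locus are much less understood, and Wienhard \cite[Question 22]{Wi} poses the problem of describing them. One component of $\Hom(\Gamma,G)$ may contain several of them (Remark \ref{rem:unstable}).

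We solve the stable form of this problem, for all homotopy groups at once, for
$$G_q=\OO(p,q),\quad\U(p,q)\quad\text{or}\quad\Sp(p,q),$$
the isometry group of a hermitian form of signature $(p,q)$ over $\FF=\RR$, $\CC$ or $\HH$. Here $p\geq1$ is fixed and $q>p$. Let $\R_q=\Hom(\Gamma,G_q)$, and let $\A_q\subset\R_q$ consist of the representations which are Anosov with respect to the stabiliser of an isotropic $p$-plane. The inclusions $G_q\subset G_{q+1}$ define direct limits $\A_\infty\subset\R_\infty$.

Our main result is the following.

\begin{theorem*}
For all $g\geq2$ and $p\geq1$, and for each of the three series of groups, the inclusion $\A_\infty\subset\R_\infty$ is a weak homotopy equivalence.
\end{theorem*}

More precisely, once $q$ is increased, any compact family of representations can be deformed to a family of Anosov representations, with an arbitrarily small change in any finite set of matrix coefficients on the positive $p$-plane (Theorem \ref{thm:families}). The original representations need not be discrete, faithful or reductive.

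We first show that a representation is Anosov exactly when no non-zero vector of non-negative square stays bounded along a geodesic, in the spirit of Sacker and Sell \cite{SS}. To remove such vectors we add a unitary summand and bend, in the sense of Johnson and Millson \cite{JM}, giving each lift of the bending curve its own new directions. This imitates the unitary dilation of a contraction \cite{SF}. Bending along two filling curves is enough, provided that the family is in general position. Achieving this is delicate, because $\R_q$ is singular and some summands of a representation cannot be mixed with a unitary one. We use the quadratic local model of Goldman--Millson \cite{GM} and Simpson \cite{Si}, together with the relation between definite cup products and maximal representations exploited by Kim and Pansu \cite{KP}. It turns out that the obstructed summands have no bounded vectors, so they can be left alone.

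Together with the connectedness theorems of Garc\'ia-Prada--Oliveira \cite{GO} and Bradlow--Garc\'ia-Prada--Gothen--Heinloth \cite{BGGH}, the theorem gives the following.

\begin{theorem*}
For $\Sp(p,q)$ the space $\A_\infty$ is path connected. For $\U(p,q)$ it has exactly $2p(g-1)+1$ path components, distinguished by the Toledo invariant.
\end{theorem*}

The closest earlier results concern a fixed group. Guichard and Wienhard \cite{GW1} constructed invariants which separate components of Anosov representations, and Goldman, Kapovich and Leeb \cite{GKL} realised the Toledo invariants of $\mathrm{SU}(1,2)$ by convex cocompact representations. Bending of surface groups in infinite-dimensional hyperbolic space was studied by Xu \cite{Xu}. Our argument gives no uniform bound on the number of dimensions to be added, and it does not classify the components of $\A_q$ for a fixed $q$.

\section{Anosov representations}

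\subsection{Definitions}

By a \emph{space} we mean a sum $V=\FF^p\oplus V_-$, where $V_-$ is a Hilbert space over $\FF$, possibly of infinite dimension. We write $x=(x_+,x_-)$, denote the Hilbert norm by $|x|$, and put
$$J(x,y)=\langle x_+,y_+\rangle-\langle x_-,y_-\rangle.$$
A vector is \emph{non-negative} if $J(x,x)\geq0$. In that case $|x_+|\leq|x|\leq\sqrt2|x_+|$. A Hilbert space added to $V$ is always added to $V_-$, so it carries a negative definite form. The symbols $\dagger$ and $\perp$ refer to $J$.

A \emph{representation} $\rho$ on $V$ is a homomorphism from $\Gamma$ to the group $\U(V)$ of bounded invertible operators preserving $J$. Its \emph{coefficients} are the maps
$$c_\rho(\gamma):\FF^p\longrightarrow\FF^p,\qquad x\longmapsto(\rho(\gamma)x)_+.$$
The word \emph{unitary} is reserved for definite forms, over any of the three fields.

\begin{definition}
A finite-dimensional representation $\rho$ is \emph{Anosov} if there are $C,\kappa>0$ such that $|c_\rho(\gamma)x|\geq Ce^{\kappa|\gamma|}|x|$ for all $\gamma\in\Gamma$ and $x\in\FF^p$. Here $|\gamma|$ is the word length.
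\end{definition}

The singular values of $c_\rho(\gamma)$ are the hyperbolic cosines of the $p$ entries of the Cartan projection of $\rho(\gamma)$. So by \cite{KLP,BPS} this is the usual definition of $\A_q$. It is unaffected by adding a unitary summand.

\subsection{Bounded orbits}

Fix a hyperbolic metric on $\Sigma$ and two non-separating simple closed geodesics $a$ and $b$ whose complement is a union of discs. Their lifts to $\widetilde\Sigma$ are the \emph{$a$-lines} and the \emph{$b$-lines}. We also write $a,b\in\Gamma$ for generators of the stabilisers of a fixed $a$-line $\ell_0$ and a fixed $b$-line.

The lines cut $\widetilde\Sigma$ into compact convex polygons, called \emph{chambers}, whose sides lie alternately on $a$-lines and $b$-lines. The group $\Gamma$ acts freely on the chambers, with finitely many orbits. Choose one \emph{basic} chamber in each orbit, and let $o$ be one of them. For a chamber $v$, let $\gamma_v$ be the element such that $\gamma_v^{-1}v$ is basic.

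A \emph{gallery} is a sequence $(v_k)_{k\in\Z}$ of chambers, each sharing a side with the next, which crosses no line twice. Galleries are the geodesics of the dual graph, which is quasi-isometric to $\Gamma$. Those with $v_0$ basic form a compact set for pointwise convergence.

\begin{definition}
For any linear action $\rho$ of $\Gamma$ on a normed space, a vector $x$ is \emph{bounded along} a gallery $(v_k)$ if $\sup_k|\rho(\gamma_{v_k})^{-1}x|<\infty$. A \emph{bounded orbit} of a representation is a pair $((v_k),x)$ where $x$ is non-zero, non-negative and bounded along $(v_k)$.
\end{definition}

Put $|x|_v=|(\rho(\gamma_v)^{-1}x)_+|$. By shifting the index, acting by $\Gamma$ and scaling, any bounded orbit can be \emph{normalised}: $v_0$ is basic, $|x_+|=1$, and $|x|_{v_k}\leq2$ for all $k$.

\begin{proposition}\label{prop:criterion}
A finite-dimensional representation is Anosov if and only if it has no bounded orbit.
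\end{proposition}

\begin{proof}
Let $\rho$ be Anosov. By the dynamical definition \cite{La,GW2}, the ends of a gallery determine transverse isotropic $p$-planes $\xi^\pm$ such that $\rho(\gamma_{v_k})^{-1}y\to0$ as $k\to\pm\infty$ for $y\in\xi^\pm$. A vector bounded along the gallery therefore lies in $(\xi^+\oplus\xi^-)^\perp$, which is negative definite.

Suppose now that there is no bounded orbit. By compactness there is $L$ such that
\begin{equation}\label{eq:doubling}
\max_{|k|\leq L}|x|_{v_k}>2|x|_{v_0}
\end{equation}
for every geodesic segment $v_{-L},\dots,v_L$ of the dual graph and every non-negative $x\neq0$. There is also $M\geq1$ with $|x|_{v}\leq M|x|_{w}$ for such $x$, whenever $v$ and $w$ share a side.

Take a unit vector $x\in\FF^p$ and a geodesic segment $o=v_0,\dots,v_n=\gamma o$. Since $J(x,x)=1$, we have $|x|_{v_k}\geq1=|x|_{v_0}$ for all $k$. By \eqref{eq:doubling}, the maximum of the $|x|_{v_k}$ is attained within $L$ of an end, so it is at most $M^L|x|_{v_n}$. Applying \eqref{eq:doubling} repeatedly, starting from the middle, shows that it is at least $2^{\lfloor n/2L\rfloor}$. As $|x|_{v_n}=|c_\rho(\gamma^{-1})x|$, the representation is Anosov.
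\end{proof}

For representations on possibly different spaces, we write $\rho_j\rightharpoonup\rho$ if $c_{\rho_j}(\gamma)\to c_\rho(\gamma)$ for every $\gamma$.

\begin{lemma}\label{lem:limit}
Let $\rho_j\rightharpoonup\rho$, and let $x_j$ be non-negative vectors with $|(x_j)_+|=1$. After passing to a subsequence, there is a non-negative vector $x$ in the space of $\rho$ such that $(\rho_j(\gamma)x_j)_+\to(\rho(\gamma)x)_+$ for all $\gamma$. In particular, if every $\rho_j$ has a bounded orbit, then so has $\rho$.
\end{lemma}

\begin{proof}
For a finite formal sum $z=\sum\gamma_ie_i$ with $e_i\in\FF^p$, put $z_j=\sum\rho_j(\gamma_i)e_i$ and $z_\infty=\sum\rho(\gamma_i)e_i$. The number $|z_j|^2=2|(z_j)_+|^2-J(z_j,z_j)$ is expressed by the coefficients, so it tends to $|z_\infty|^2$. We have $|J(x_j,z_j)|\leq\sqrt2|z_j|$. By a diagonal argument and the Riesz theorem, along a subsequence $J(x_j,z_j)\to J(x,z_\infty)$ for all $z$, for some $x$ with $|x|\leq\sqrt2$. This is the required convergence. It gives $|x_+|=1$, so $J(x,x)=2-|x|^2\geq0$. For the last assertion, take normalised bounded orbits whose galleries converge.
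\end{proof}

\section{Deformation theory}

In this section all spaces are finite-dimensional. Eigenvalues and primary components are those of the underlying $\RR$-linear maps.

\subsection{Trapped orbits}

A $\rho(a)$-invariant subspace $K$ defines a subspace $K_\ell=\rho(\gamma)K$ for each $a$-line $\ell=\gamma\ell_0$. Two distinct $a$-lines are \emph{adjacent at} a chamber if both contain sides of it. There are finitely many adjacent pairs modulo $\Gamma$.

Let $N(\rho)$ be the sum of the primary components of $\rho(a)$ on which $J$ is negative definite. The sum of the other primary components is $K(\rho)=N(\rho)^\perp$.

\begin{definition}
A bounded orbit $((v_k),x)$ is \emph{$K$-trapped} if, for every $k$, there are lines $\ell,\ell'$ adjacent at $v_k$ with $x\in K_\ell\cap K_{\ell'}$. A representation $\rho$ is \emph{loose} if it has no $K(\rho)$-trapped orbit.
\end{definition}

\begin{lemma}\label{lem:loose}
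Let $\rho_0$ be loose.
\begin{enumerate}
\item Its conjugates are loose, and so is $\rho_0\oplus\sigma$ for any unitary $\sigma$.
\item For $\rho$ near $\rho_0$ there is a negative definite $\rho(a)$-invariant subspace $N_\rho$, depending continuously on $\rho$, such that $\rho$ has no $N_\rho^\perp$-trapped orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Invariance under conjugation is clear. If $\sigma$ acts on $W$, then $K(\rho_0\oplus\sigma)\subset K(\rho_0)\oplus W$, so trapped orbits project to trapped orbits. For (2), let $N_\rho$ be the spectral subspace of $\rho(a)$ which continues $N(\rho_0)$. Normalised $N_\rho^\perp$-trapped orbits with $\rho\to\rho_0$ would subconverge to a $K(\rho_0)$-trapped orbit.
\end{proof}

\subsection{Completely reducible representations}

Let $\rho_0$ be completely reducible on $V$. Call an irreducible subrepresentation \emph{expansive} if neither it nor its real dual has a non-zero vector bounded along a gallery. Write
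$$V=V^e\oplus V',$$
where $V^e$ is the sum of the expansive irreducible subrepresentations and $V'$ is the sum of the others. Two irreducible subrepresentations paired non-trivially by $J$ are dual to each other, so this sum is orthogonal. Every vector which is bounded along a gallery lies in $V'$.

For a unitary representation $\sigma$ on $W$, the Lie algebra of $\U(V\oplus W)$ splits as a $\Gamma$-module:
$$\uu(V\oplus W)=\uu(V)\oplus\uu(W)\oplus\Hom_\FF(V,W),$$
where $X\in\Hom_\FF(V,W)$ corresponds to $X-X^\dagger$. Suppose that $\rho_0(a)$ and $\sigma(a)$ have no common eigenvalue. Then $a-1$ is invertible on $\Hom_\FF(V,W)$, so $H^0$ and $H^2$ vanish for this module and for all its subquotients.

A cocycle $\beta$ with values in $\Hom_\FF(V,W)$ defines an affine action $X\mapsto\gamma\cdot X+\beta(\gamma)$, in which the stabiliser of an $a$-line $\ell$ has a unique fixed point $\phi_\ell$. The differences $\phi_\ell-\phi_{\ell'}$ depend only on the class of $\beta$.

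\begin{lemma}\label{lem:class}
There are a unitary representation $\sigma$ as above and a class $\eta\in H^1(\Gamma,\uu(V\oplus W))$ such that:
\begin{enumerate}
\item the $\uu(V)$-component of $\eta$ is zero, and $[\eta,\eta]=0$;
\item for the $\Hom_\FF(V,W)$-component of $\eta$ and every adjacent pair $\ell,\ell'$, the map $\phi_\ell-\phi_{\ell'}$ is injective on $V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: choice of a unitary representation.}
For each adjacent pair modulo $\Gamma$, join the two lines by an arc across the chamber whose image in $\Sigma$ is embedded. Let $Y$ be the union of this image with $a$. The arc is essential in the surface cut along $a$. Hence each component of $\Sigma\setminus Y$ has positive genus or contains a curve parallel to $a$. In either case it contains a loop which is non-zero in $H_1(\Sigma,\Z)$. Let $\Delta\subset\Gamma$ be the finite set formed by $a$ and one such loop for each component of each $\Sigma\setminus Y$.

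Choose a primitive Lagrangian sublattice of $H_1(\Sigma,\Z)$ which avoids the classes of $\Delta$. It is spanned by a cut system of $\Sigma$. This gives a surjection of $\Gamma$ onto a free group of rank $g$, under which the elements of $\Delta$ remain non-zero in homology. Compose it with a generic homomorphism to $\mathrm{SO}(4)$. The result $\sigma_0$ is absolutely irreducible, and $\sigma_0(\delta)$ has no eigenvalue in common with $\rho_0(\delta)$ for $\delta\in\Delta$. Indeed, both conditions are non-empty and Zariski open on $\mathrm{SO}(4)^g$, the second being satisfied by a generic homomorphism to a maximal torus.

Let $\sigma_0$ act on $W_0=\RR^4\otimes\FF$, and put $M=\Hom_\FF(V',W_0)$.

\emph{Step 2: injectivity.}
Since $H^*(a;M)=0$, we have $H^1(Y;M)\cong H^1(Y,a;M)\cong M$. The restriction $H^1(\Sigma;M)\to H^1(Y;M)$ becomes the map $\beta\mapsto\phi_\ell-\phi_{\ell'}$. Its cokernel embeds in
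$$H^2(\Sigma,Y;M)\cong H_0(\Sigma\setminus Y;M),$$
which is zero because $\delta-1$ is invertible on $M$ for $\delta\in\Delta$. So $\phi_\ell-\phi_{\ell'}$ can be prescribed arbitrarily for any one pair. We can therefore choose $\beta_1,\dots,\beta_n\in H^1(\Gamma,M)$ such that, for each adjacent pair, the corresponding $n$ maps $V'\to W_0$ have no common kernel.

\emph{Step 3: the obstruction in $\uu(V)$.}
Let $\zz$ be the centraliser of $\Gamma$ in $\uu(V')$. Poincar\'e duality and the trace form give $H^2(\Gamma,\uu(V'))\cong\zz^*$. Let $Q(\beta)\in\zz^*$ be the $\uu(V')$-component of $[\beta,\beta]$, for $\beta\in H^1(\Gamma,M)$. For $0\neq\xi\in\zz$, the quadratic form $\beta\mapsto Q(\beta)(\xi)$ is, up to a non-zero constant, the cup square defined by the invariant alternating form
$$\omega_\xi(X,X')=\operatorname{Re}\tr(X'^\dagger X\xi)$$
on $M$. The radical of $\omega_\xi$ is $\{X\mid X\xi=0\}$. The quotient by it is the symplectic module $E=\Hom_\FF(\xi V',W_0)$, of real dimension $2d>0$. The map $H^1(\Gamma,M)\to H^1(\Gamma,E)$ is onto, and the cup product on $H^1(\Gamma,E)$ is a non-degenerate form of rank $4d(g-1)$.

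We claim that this form is indefinite. By Meyer's theorem \cite{Me}, its signature is $\pm4c_1(E)$, where $c_1(E)$ is the first Chern number of the flat symplectic bundle. If the form were definite, then $|c_1(E)|=d(g-1)$, so $E$ would be a maximal representation for one orientation of $\Sigma$. By \cite[Theorem 6.1]{BILW}, its flat bundle over the unit tangent bundle of $\Sigma$ would split into a subbundle uniformly contracted and a subbundle uniformly expanded by the geodesic flow. Then $E\cong E^*$ would have no non-zero vector bounded along a gallery. Now $W_0$ is unitary. By forming maps of rank one, we see that the same would hold for every irreducible summand of $\xi V'$ and for its dual. This contradicts the definition of $V'$, and proves the claim.

Thus the image of $Q$ lies in no closed half-space of $\zz^*$, and the convex cone which it generates is all of $\zz^*$. We can therefore extend our list to $\beta_1,\dots,\beta_m$, with $m\geq3$ and $\sum Q(\beta_i)=0$. Put $\sigma=\sigma_0^{\oplus m}$ and $\beta=(\beta_1,\dots,\beta_m)$, extended by zero on $V^e$. Then (2) holds and $[\beta,\beta]\in H^2(\Gamma,\uu(W))$.

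\emph{Step 4: the obstruction in $\uu(W)$.}
The space $H^2(\Gamma,\uu(W))$ is identified with the centraliser of $\sigma$, which is $\mathfrak{so}(m)$, $\uu(m)$ or $\mathfrak{sp}(m)$. For $\FF=\CC$, the class $[\beta,\beta]$ has trace zero. So in all cases it lies in the derived algebra $\mathfrak s$ of the centraliser, which is compact semisimple.

Let $\zeta_1,\zeta_2$ generate $\mathfrak s$. Then $[\zeta_1,\mathfrak s]+[\zeta_2,\mathfrak s]=\mathfrak s$, because its orthogonal complement is central. Take part $e_1,e_1',e_2,e_2'$ of a symplectic basis of $H^1(\Sigma,\RR)$. The class $\nu=\sum(e_i\otimes\zeta_i+e_i'\otimes\zeta_i')$ satisfies $[\nu,\nu]=2\sum[\zeta_i,\zeta_i']$. So we can choose $\zeta_i'\in\mathfrak s$ with $[\nu,\nu]=-[\beta,\beta]$. Since $[\beta,\nu]\in H^2(\Gamma,\Hom_\FF(V,W))=0$, the class $\eta=\beta+\nu$ is as required.
\end{proof}

\begin{proposition}\label{prop:local}
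For every $\rho_0\in\Hom(\Gamma,\U(V))$ there are a neighbourhood $\mathcal U$, a unitary representation $\sigma$ on some $W$, and a continuous map
$$\Psi:\mathcal U\times[0,1]\longrightarrow\Hom(\Gamma,\U(V\oplus W))$$
such that $\Psi(\rho,0)=\rho\oplus\sigma$ and $\Psi(\rho,\theta)$ is loose for all $\theta>0$.
\end{proposition}

\begin{proof}
The closure of any conjugacy class contains a completely reducible representation \cite{Ri}, and the statement is invariant under conjugation. So we may assume that $\rho_0$ is completely reducible. Take $\sigma$ and $\eta$ from Lemma \ref{lem:class}.

We recall the quadratic model of \cite{GM,Si} in the form that we need. By Corlette's theorem \cite{Co}, $\rho_0$ has a harmonic metric compatible with $J$. Together with the flat metric of $\sigma$, it gives a harmonic metric on the flat bundle with fibre $\uu(V\oplus W)$. Let $\nabla$ be the flat connection and $\mathsf G$ the Green operator. The K\"ahler identities \cite[\S2]{Si} provide a second differential $\nabla^c$, which is a derivation of the bracket, has the same Laplacian as $\nabla$, and satisfies $\nabla^*=\pm\nabla^c\Lambda$ on $2$-forms. Here $\Lambda$ is contraction with the area form.

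Identify cohomology classes with harmonic forms. For a small harmonic $1$-form $h$, let $\alpha(h)$ be the unique small solution of
$$\alpha=h-\tfrac12\nabla^*\mathsf G[\alpha,\alpha].$$
It depends smoothly on $h$. The curvature of $\nabla+\alpha(h)$ is the harmonic part of $\frac12[\alpha,\alpha]$. Moreover $\alpha=h+\nabla^cw$ for some section $w$, so
$$[\alpha,\alpha]=[h,h]+\nabla^c\big(2[w,h]+[w,\nabla^cw]\big).$$
Hence $\nabla+\alpha(h)$ is flat if and only if the class of $[h,h]$ is zero. If $h$ has values in $\uu(V)$, then so has $\alpha(h)$.

The representations $\rho$ on $V$ near $\rho_0$ are the holonomies of a continuous family of flat connections $\nabla+\alpha$, with $\alpha=0$ at $\rho_0$. By the implicit function theorem, a small gauge transformation depending continuously on $\rho$ achieves $\nabla^*\alpha=0$. Then $\alpha=\alpha(h)$, where $h$ is the harmonic part of $\alpha$. So $\rho$ is conjugate to the holonomy of $\nabla+\alpha(h)$, where $h\in H^1(\Gamma,\uu(V))$ satisfies $[h,h]=0$. Both $h$ and the conjugating element depend continuously on $\rho$.

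For such $h$ we have
$$[h+\theta\eta,h+\theta\eta]=2\theta[h,\eta]\in H^2(\Gamma,\Hom_\FF(V,W))=0.$$
Let $\rho_{h,\theta}$ be the holonomy of the flat connection $\nabla+\alpha(h+\theta\eta)$. It remains to prove that $\rho_{h,\theta}$ is loose when $h$ and $\theta>0$ are small. Conjugating back and rescaling $\theta$ will then give $\Psi$.

The spectral splitting $V\oplus W$ of $(\rho_0\oplus\sigma)(a)$ continues to a spectral splitting $V_{h,\theta}\oplus W_{h,\theta}$ of $\rho_{h,\theta}(a)$. The second summand is negative definite, so $K(\rho_{h,\theta})\subset V_{h,\theta}$. For a given $\ell$, the subspace $(V_{h,\theta})_\ell$ is the graph of a map $F_\ell(h,\theta):V\to W$. Since holonomy along a fixed loop is defined also for non-flat connections, $F_\ell$ is the restriction of a smooth function of $(h,\theta)$ which vanishes for $\theta=0$. Differentiating the invariance of the graph under the stabiliser of $\ell$ gives $\partial_\theta F_\ell(0,0)=\phi_\ell$, for a cocycle representing $\eta$. Therefore
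\begin{equation}\label{eq:graph}
F_\ell(h,\theta)=\theta\big(\phi_\ell+o(1)\big)\qquad\text{as }(h,\theta)\to0.
\end{equation}

Suppose that $(h_j,\theta_j)\to0$, with $\theta_j>0$, and that each $\rho_{h_j,\theta_j}$ has a normalised trapped orbit. Along a subsequence these converge to a bounded orbit of $\rho_0\oplus\sigma$, and the adjacent pair $\ell,\ell'$ at $v_0$ is constant. The $V$-component $y$ of the limit vector is non-zero and bounded along a gallery, so $y\in V'$. By \eqref{eq:graph}, $(\phi_\ell-\phi_{\ell'})y=0$. This contradicts Lemma \ref{lem:class}.
\end{proof}

\subsection{Families of representations}

From now on, $P$ is a compact polyhedron and $P_0\subset P$ is closed. A \emph{family} is a continuous family $(\rho_t)_{t\in P}$ of representations on a finite-dimensional space which is Anosov for $t\in P_0$.

A \emph{stable deformation} from $(\rho_t)$ to $(\rho_t')$ is a homotopy of families from $(\rho_t\oplus\sigma)$ to $(\rho_t')$, for some finite-dimensional unitary $\sigma$ independent of $t$. Stable deformations can be composed. We say that \emph{arbitrarily small} ones exist if, for every $\epsilon>0$ and every finite $\Phi\subset\Gamma$, there is one along which the coefficients at the elements of $\Phi$ change by less than $\epsilon$.

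\begin{proposition}\label{prop:general}
Every family has arbitrarily small stable deformations to families of loose representations.
\end{proposition}

\begin{proof}
Suppose that $\rho_t$ is loose outside a subpolyhedron $P'$ of dimension $d$. Initially $P'=P$. It is enough to lower $d$.

Triangulate $(P,P')$ so finely that the closed star of each $d$-simplex $\tau$ of $P'$ is mapped into a neighbourhood given by Proposition \ref{prop:local}, with data $\sigma_\tau$ and $\Psi_\tau$. In the barycentric subdivision of $P$, let $\chi_\tau$ be the barycentric coordinate of the barycentre of $\tau$. The open sets $\{\chi_\tau>0\}$ are disjoint, and each contains the interior of its simplex. For $\theta\in[0,1]$ consider the representation
$$\Psi_\tau\big(\rho_t,\theta\chi_\tau(t)\big)\oplus\bigoplus_{\tau'\neq\tau}\sigma_{\tau'}$$
when $\chi_\tau(t)>0$, and $\rho_t\oplus\bigoplus_\tau\sigma_\tau$ for all other $t$. It depends continuously on $(t,\theta)$. By Lemma \ref{lem:loose}, for $\theta>0$ it is loose outside the $(d-1)$-skeleton of $P'$. If we stop at a small value of $\theta$, the deformation is as small as we wish. It stays Anosov over the compact set $P_0$, because the Anosov condition is open.
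\end{proof}

\section{Bending into new directions}

We describe the construction for the curve $a$. It applies equally to $b$.

\subsection{Couplings}

Co-orient the $a$-lines $\Gamma$-invariantly. Let $\hat\rho$ be a representation and $Z$ an isometry commuting with $\hat\rho(a)$. Put $Z_{\gamma\ell_0}=\hat\rho(\gamma)Z\hat\rho(\gamma)^{-1}$. If $\ell_1,\dots,\ell_n$ are the $a$-lines separating two chambers $v$ and $w$, in order from $v$, set
$$Z(v,w)=Z_{\ell_1}^{\pm1}\cdots Z_{\ell_n}^{\pm1},$$
with signs given by the co-orientations. This is an equivariant cocycle, so $\gamma\mapsto Z(o,\gamma o)\hat\rho(\gamma)$ is a representation, the \emph{bending} of $\hat\rho$ by $Z$.

\begin{definition}
Let $\rho$ be a representation on a space $V$. A \emph{coupling} along $a$ consists of a Hilbert space $W$, a unitary operator $u$ on $W$, and a bounded map $S:V\to W$ such that $S\rho(a)=uS$ and $\|S^\dagger S\|\leq1$.
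\end{definition}

As $a$ is non-separating, there is a homomorphism $r:\Gamma\to\Z$ with $r(a)=1$. By \cite{Sc} there is a decreasing sequence of finite-index subgroups $\Gamma_j$ with intersection $\Gamma_\infty=\langle a\rangle$. For $j\leq\infty$, let $\sigma_j$ be the unitary representation on $\ell^2(\Gamma/\Gamma_j;W)$ in which $\gamma$ permutes the cosets and acts by $u^{r(\gamma)}$ on the values.

Identify $W$ with the summand at the trivial coset, and let
$$Z=\exp(S-S^\dagger)$$
act on $V\oplus W$, and as the identity on the other summands. It commutes with $(\rho\oplus\sigma_j)(a)$. We denote by $\rho^{S,j}$ the bending of $\rho\oplus\sigma_j$ by $Z$. We abbreviate $\rho^{S,\infty}$ to $\rho^S$. Its space is $V\oplus\bigoplus_\ell W_\ell$, with one copy of $W$ for each $a$-line.

Expanding the exponential gives
\begin{equation}\label{eq:blocks}
\pr_VZ^{\pm1}|_V=T:=\sum_{k\geq0}\frac{(-S^\dagger S)^k}{(2k)!},\qquad
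\pr_WZ^{\pm1}|_V=\pm S\sum_{k\geq0}\frac{(-S^\dagger S)^k}{(2k+1)!}.
\end{equation}
The last sum is invertible, because $\|S^\dagger S\|\leq1$, and it is the identity on $\ker S$. Consequently, for $y\in V$,
\begin{equation}\label{eq:kernel}
Z^{\pm1}y\in V\quad\Longrightarrow\quad y\in\ker S\ \text{ and }\ Z^{\pm1}y=y.
\end{equation}

Put $T_{\gamma\ell_0}=\rho(\gamma)T\rho(\gamma)^{-1}$. Given $\gamma$, let $\ell_1,\dots,\ell_n$ be the $a$-lines separating $o$ from $\gamma o$. For all large $j$, including $j=\infty$, they have distinct images in $\Gamma/\Gamma_j$. The operators $Z_{\ell_i}$ then involve distinct copies of $W$, and so
\begin{equation}\label{eq:compress}
\pr_V\rho^{S,j}(\gamma)|_V=T_{\ell_1}\cdots T_{\ell_n}\rho(\gamma).
\end{equation}
How large $j$ must be depends only on $\gamma$.

\begin{lemma}\label{lem:coupling}
Let $(\rho_t)$ be a family and $\{O_i\}$ an open cover of $P$. Let $N_{i,t}$ be negative definite $\rho_t(a)$-invariant subspaces, depending continuously on $t\in O_i$. Then there are a finite-dimensional $W$ and continuous families $u_t$ and $S_t$, with $u_t$ unitary and $S_t\rho_t(a)=u_tS_t$, such that:
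\begin{enumerate}
\item $t\mapsto u_t$ is homotopic to a constant;
\item for each $t$ there is $i$ with $t\in O_i$ and $\ker S_t\subset N_{i,t}^\perp$;
\item if $N_{i,t}=N_t$ does not depend on $i$, then $S_t$ preserves $J$ on $N_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
After passing to a finite refinement, there are continuous isometries $\iota_{i,t}:N_{i,t}\to W_i$ under which $\rho_t(a)$ becomes $u_i\exp X_i(t)$, with $u_i$ constant and $X_i:O_i\to\uu(W_i)$ continuous. Choose functions $\chi_i$ supported in $O_i$ with $\sum\chi_i^2=1$, and functions $\psi_i$ supported in $O_i$ and equal to $1$ on the support of $\chi_i$. Take $W=\bigoplus W_i$,
$$u_t=\bigoplus_i u_i\exp\big(\psi_i(t)X_i(t)\big),\qquad S_t=\big(\chi_i(t)\,\iota_{i,t}\pr_{N_{i,t}}\big)_i.\qedhere$$
\end{proof}

A small positive multiple of $S_t$ is a coupling. By (1), for finite $j$ the corresponding representations $\sigma_j$ are homotopic to one that does not depend on $t$.

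\subsection{Bounded orbits after bending}

For $x$ in the space of $\rho^S$ and a chamber $v$, put $x_v=Z(v,o)x$. Then
\begin{equation}\label{eq:equivariance}
(\rho^S(\gamma)x)_{\gamma v}=(\rho\oplus\sigma_\infty)(\gamma)\,x_v.
\end{equation}
Crossing an $a$-line $\ell$ changes only the components of $x_v$ in $V$ and in $W_\ell$. Crossing a $b$-line changes nothing. We say that $x$ has \emph{finite support} if only finitely many $W_\ell$-components of $x_v$ are non-zero. This does not depend on $v$.

\begin{lemma}\label{lem:dissipation}
Let $\mathcal O$ be a non-empty set of bounded orbits of $\rho^S$, invariant under $\Gamma$ and under shifts of the index. Suppose that it contains every bounded orbit which is a limit of a sequence in $\mathcal O$, with weak convergence of the vectors. Then $\mathcal O$ contains an orbit $((v_k),x)$ such that:
\begin{enumerate}
\item $x$ has finite support;
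\item the $V$-component $y$ of $x_{v_k}$ is independent of $k$, and lies in $(\ker S)_\ell$ for every $a$-line $\ell$ crossed by the gallery;
\item $((v_k),y)$ is a bounded orbit of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find an orbit of finite support whose $W_\ell$-components vanish, at every $v_k$, for all crossed lines $\ell$. Then (2) follows from \eqref{eq:kernel}. The vector $y$ is non-zero and non-negative because $x_{v_k}$ is, and it is bounded by \eqref{eq:equivariance}.

Start from any $((v_k),x)\in\mathcal O$. By \eqref{eq:equivariance}, the part of $x_{v_k}$ in $\bigoplus W_\ell$ is bounded uniformly in $k$. Each $W_\ell$-component takes at most two values along the gallery, one before and one after $\ell$ is crossed. Letting $k\to\pm\infty$, we see that all these values together are square summable. So for each $\epsilon>0$, only finitely many lines ever carry a component of norm greater than $\epsilon$.

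If all the components vanish we are done. Otherwise one of them is constant and non-zero on a half of the gallery, say for all large $k$. Put $\delta_n=\gamma_{v_n}$. Along a subsequence $n\to\infty$, the orbits
$$\big((\delta_n^{-1}v_{n+k})_k,\ \rho^S(\delta_n)^{-1}x\big)$$
converge to a pair $((v_k'),x')$, weakly in the second entry. The vector $x'$ is bounded along $(v_k')$. It is non-negative, because the $\FF^p$-components converge in norm. It is non-zero for the same reason: the vectors $(\rho^S(\delta_n)^{-1}x)_{v_0'}$ are non-negative and their negative parts have norm bounded below, so their $\FF^p$-components have norm bounded below. Thus $((v_k'),x')\in\mathcal O$.

Suppose that some $x'_{v'_k}$ has a non-zero $W_\ell$-component. Then the lines $\delta_n\ell$ stay in a finite set. If $(v_k')$ crossed $\ell$ at time $i$, then $(v_k)$ would cross $\delta_n\ell$ at time $n+i$, and these lines would be distinct. So $\ell$ is not crossed.

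Moreover, a line occurring infinitely often among the $\delta_n\ell$ is at bounded distance from infinitely many $v_n$. It therefore shares an endpoint with the gallery. At most one $a$-line does so at the positive end, so $\delta_n\ell$ is this line for all large $n$. Hence there is at most one such $\ell$, and $x'$ has finite support.
\end{proof}

For a $b$-line $\mu$, let $B$ be the image under $\rho^S$ of a generator of its stabiliser, and put
$$E^\pm=\{x\mid B^{\mp k}x\to0\text{ as }k\to\infty\},\qquad E_\mu=E^++E^-.$$
The subspaces $E^\pm$ are isotropic, so each has dimension at most $p$.

\begin{lemma}\label{lem:axis}
Let $x\in E_\mu$ have finite support. Then $x_w$ is one and the same vector of $V$ for all chambers $w$ with a side on $\mu$. This vector lies in $(\ker S)_\ell$ for every $a$-line $\ell$ crossing $\mu$.
\end{lemma}

\begin{proof}
The chambers along one side of $\mu$ form a gallery $(w_i)$. Index it so that the chosen generator sends $w_i$ to $w_{i+n}$, with $n>0$. For $z\in E^+$, the part of $z_{w_i}$ in $\bigoplus W_\ell$ tends to zero as $i\to+\infty$, by \eqref{eq:equivariance}. Each component is eventually constant. So $z_{w_i}$ can have non-zero components only on the lines crossed after $w_i$. For $z\in E^-$, the same holds with the lines crossed before $w_i$. Writing $x=x^++x^-$, we conclude that both $x^+$ and $x^-$ have finite support.

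It also follows that the subspaces $E_i=\{z\in E^+\mid z_{w_i}\in V\}$ increase with $i$, and that $x^+\in E_i$ for large $i$. But $E_{i+n}=BE_i$ has the same finite dimension as $E_i$, so all the $E_i$ are equal. Hence $x^+_{w_i}\in V$ for every $i$, and likewise $x^-_{w_i}\in V$. Now apply \eqref{eq:kernel}.
\end{proof}

\begin{corollary}\label{cor:first}
Suppose that $\rho$ has no $(\ker S)$-trapped orbit. Then $\rho^S$ has no bounded orbit $((v_k),x)$ such that $x\in E_\mu$ for every $b$-line $\mu$ crossed by the gallery. In particular, no non-zero non-negative vector is bounded under all integer powers of $\rho^S(b)$.
\end{corollary}

\begin{proof}
Otherwise apply Lemma \ref{lem:dissipation} to the set of these orbits, and let $((v_k),y)$ be the resulting orbit of $\rho$. If the gallery enters and leaves $v_k$ through $a$-lines $\ell$ and $\ell'$, then $y\in(\ker S)_\ell\cap(\ker S)_{\ell'}$. If it enters or leaves through a side on a $b$-line, Lemma \ref{lem:axis} gives the same conclusion for the two $a$-lines through the ends of that side. So the orbit is trapped, a contradiction. For the last assertion, use the gallery $(w_i)$ above, which crosses no $b$-line.
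\end{proof}

\subsection{Bending a family twice}

\begin{proposition}\label{prop:bend}
Every family of loose representations has arbitrarily small stable deformations to families of Anosov representations.
\end{proposition}

\begin{proof}
\emph{Step 1: bending along $a$.}
By Lemmas \ref{lem:loose} and \ref{lem:coupling} there are couplings $S_t$, as small as we wish, such that $\rho_t$ has no $(\ker S_t)$-trapped orbit. Consider the homotopy $\rho_t^{sS_t,j}$, $s\in[0,1]$. If $(t_j,s_j)\to(t,s)$ along a sequence $j\to\infty$, then \eqref{eq:compress} gives
\begin{equation}\label{eq:conv}
\rho_{t_j}^{s_jS_{t_j},\,j}\rightharpoonup\rho_t^{sS_t}.
\end{equation}
For $t\in P_0$ the limit has no bounded orbit, by Lemma \ref{lem:dissipation} and Proposition \ref{prop:criterion}. By Lemma \ref{lem:limit} and compactness, the homotopy is therefore Anosov over $P_0$ for all large $j$. We obtain stable deformations from $(\rho_t)$ to $\rho_{t,j}:=\rho_t^{S_t,j}$. By \eqref{eq:compress}, they are small for all large $j$ if $S_t$ is small. For each $\gamma$, the norm of $\rho_{t,j}(\gamma)$ is bounded independently of $t$ and $j$.

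\emph{Step 2: the spectrum of $B_{t,j}=\rho_{t,j}(b)$.}
Complexify the underlying real spaces, and extend $\operatorname{Re}J$ to a hermitian form. We claim that there is $\delta>0$ such that, for all large $j$ and all $t$, the operator $B_{t,j}$ has no non-negative eigenvector whose eigenvalue $\lambda$ satisfies $|\log|\lambda||<\delta$.

If not, apply Lemma \ref{lem:limit} to the complexification of \eqref{eq:conv} and to such eigenvectors with $|\lambda_j|\to1$. We get a non-negative $z$ with $|(\rho_t^{S_t}(b)^kz)_+|=1$ for all $k\in\Z$. Its real part or its imaginary part is non-zero and non-negative. This contradicts Corollary \ref{cor:first}, and proves the claim.

Eigenvectors with $|\lambda|\neq1$ are isotropic, so no eigenvalue satisfies $0<|\log|\lambda||<\delta$. If $|\lambda|=1$, an eigenvector in the image of $B_{t,j}-\lambda$ is isotropic too. So the eigenvalues of modulus one are semisimple, with negative definite eigenspaces. Let $N_{t,j}$ be the sum of the corresponding primary components. It is negative definite and depends continuously on $t$. Its orthogonal complement is the sum of two isotropic subspaces, necessarily of dimension $p$.

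Let $f_{t,j}$ be the real characteristic polynomial of $B_{t,j}$ on $N_{t,j}^\perp$. It is continuous in $t$, its degree is fixed, and its coefficients are bounded independently of $t$ and $j$. The image of $f_{t,j}(B_{t,j})$ lies in $N_{t,j}$.

\emph{Step 3: bending along $b$.}
Apply Lemma \ref{lem:coupling}(3), for the curve $b$, to the subspaces $N_{t,j}$. Precompose the resulting map with $\theta f_{t,j}(B_{t,j})$, where $\theta>0$. This gives maps $R_{t,j}$ with
\begin{equation}\label{eq:R}
R_{t,j}^\dagger R_{t,j}=\theta^2f_{t,j}(B_{t,j}^{-1})f_{t,j}(B_{t,j}).
\end{equation}
We fix $\theta$, independently of $t$ and $j$, so that this operator is as small as we wish. Then $R_{t,j}$ is a coupling along $b$. Bending along $b$, put
$$\rho_{t,j,s}=(\rho_{t,j})^{sR_{t,j},\,j},\qquad s\in[0,1].$$
By \eqref{eq:compress}, this homotopy is small for all large $j$. It remains to show that, for all large $j$, the representation $\rho_{t,j,s}$ is Anosov whenever $t\in P_0$ or $s=1$.

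\emph{Step 4: passage to the limit.}
Suppose that this fails at $(t_j,s_j)$ for infinitely many $j$. Along a subsequence, $(t_j,s_j)\to(t,s)$ with $t\in P_0$ or $s=1$, and $f_{t_j,j}\to f$. The polynomial $f$ is monic and has no root on the unit circle. Put $\tilde\rho=\rho_t^{S_t}$ and $B=\tilde\rho(b)$.

By \eqref{eq:conv}, the inequality $J(f(B)x,f(B)x)\leq0$ holds on the span of $\tilde\rho(\Gamma)\FF^p$, and hence on its closure. This closure contains $\FF^p$, so its orthogonal is an invariant negative definite complement. The inequality therefore holds for all $x$.

Let $W'$ be the Hilbert space obtained by completing the space of $\tilde\rho$ for the semi-definite form $-J(f(B)x,f(B)y)$. The operator $B$ induces a unitary operator on $W'$. Let $R$ be $\theta$ times the natural map to $W'$. Then
$$R^\dagger R=\theta^2f(B^{-1})f(B).$$
The bounds used to choose $\theta$ hold also for $j=\infty$, so $R$ is a coupling along $b$. A vector of $\ker R$ is annihilated by a Laurent polynomial in $B$ with no root on the unit circle. Hence $(\ker R)_\mu\subset E_\mu$ for every $b$-line $\mu$.

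Formulas \eqref{eq:blocks}, \eqref{eq:compress} and \eqref{eq:R} express each coefficient of $\rho_{t_j,j,s_j}$ as a series of coefficients of $\rho_{t_j,j}$. These series converge uniformly in $j$, and each term converges as $j\to\infty$. So
$$\rho_{t_j,j,s_j}\rightharpoonup\tilde\rho^{\,sR}.$$
By Proposition \ref{prop:criterion} and Lemma \ref{lem:limit}, $\tilde\rho^{\,sR}$ has a bounded orbit.

Lemma \ref{lem:dissipation}, applied along $b$, now gives a bounded orbit of $\tilde\rho$ whose vector lies in $(\ker sR)_\mu$ for each crossed $b$-line $\mu$. If $s=1$, this contradicts Corollary \ref{cor:first}. If $t\in P_0$, it contradicts Step 1, where we saw that $\tilde\rho$ has no bounded orbit.
\end{proof}

\section{Homotopy type and connected components of the space of Anosov representations}

We can now prove the main result, first in its form for families.

\begin{theorem}\label{thm:families}
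Let $P$ be a compact polyhedron, $P_0\subset P$ a closed subset and $\rho:(P,P_0)\to(\R_q,\A_q)$ a continuous map. Let $\Phi\subset\Gamma$ be finite and let $\epsilon>0$. Then, for some $q'\geq q$, the map $\rho$ is homotopic through maps $(P,P_0)\to(\R_{q'},\A_{q'})$ to a map with values in $\A_{q'}$. The homotopy can be chosen to change the coefficients at the elements of $\Phi$ by less than $\epsilon$.
\end{theorem}

\begin{proof}
Propositions \ref{prop:general} and \ref{prop:bend} give such a homotopy starting from $\rho\oplus\sigma$, for some unitary $\sigma$ of dimension $m$. The representation $\sigma\otimes_\FF\HH$ lies in $\Hom(\Gamma,\Sp(m))$, which is path connected because $\Sp(m)$ is compact and simply connected \cite{Ra,AB}. Regarded over $\FF$, it has the form $\sigma\oplus\sigma'$. So $\sigma\oplus\sigma'$ is joined to the trivial representation through unitary representations. Follow this path from $\rho\oplus1$ to $\rho\oplus\sigma\oplus\sigma'$, which changes no coefficient. Then follow the homotopy above, with $\sigma'$ added.
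\end{proof}

\begin{theorem}\label{thm:main}
The inclusion $\A_\infty\subset\R_\infty$ is a weak homotopy equivalence.
\end{theorem}

\begin{proof}
The inclusions $\R_q\subset\R_{q+1}$ are closed, and $\A_q=\R_q\cap\A_{q+1}$. So every map $(D^k,S^{k-1})\to(\R_\infty,\A_\infty)$, with $k\geq0$, factors through some $(\R_q,\A_q)$. By Theorem \ref{thm:families}, it is homotopic as a map of pairs to a map into $\A_\infty$.
\end{proof}

For a representation in $\U(p,q)$, let $d$ be the degree of a maximal positive subbundle of the flat bundle. The Toledo invariant is $2d$.

\begin{corollary}
For $\Sp(p,q)$, any two points of $\A_q$ are joined by a path in some $\A_{q'}$. For $\U(p,q)$, the integer $d$ defines a bijection from $\pi_0(\A_\infty)$ onto $\{d\in\Z\mid|d|\leq p(g-1)\}$.
\end{corollary}

\begin{proof}
The moduli space of reductive representations in $\Sp(p,q)$ is connected by \cite{GO}, where this group is written $\Sp(2p,2q)$. The moduli space for $\U(p,q)$ with fixed $d$ is non-empty exactly when $|d|\leq p(g-1)$ \cite{BGG}, and it is then connected \cite{BGGH}.

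Both groups are connected, and the closure of each conjugacy class contains a reductive representation. So the same statements hold in $\R_q$. Its components are path connected, since it is a real algebraic set. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} gives non-trivial homotopy in every degree. Take $\FF=\CC$ and $k\geq1$. For large $q$, the classifying map $\Hom(\Gamma,\U(q))\to\mathrm{Map}_*(\Sigma,B\U(q))$ induces an isomorphism on $\pi_k$ \cite{Rm}. It factors up to homotopy through $\R_q$, by taking a maximal negative subbundle. Hence $\pi_k$ of the component $d=0$ of $\A_\infty$ retracts onto $\widetilde K^{-k}(\Sigma)$, which is $\Z^{2g}$ for odd $k$ and $\Z$ for even $k$.
\end{remark}

\begin{remark}\label{rem:unstable}
The limit in $q$ cannot be omitted. Gromov, Lawson and Thurston \cite{GLT} found convex cocompact surface groups in $\mathrm{SO}_0(1,4)$ whose quotients are plane bundles with non-zero Euler number. Passing to a double cover makes this number even, and the representation then lifts to $\mathrm{Spin}(1,4)\cong\Sp(1,1)$. By \cite{GO} it lies in the same component of $\R_4$ as a Fuchsian representation. It lies in a different component of $\A_4$, because the diffeomorphism type of the quotient is locally constant there.
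\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} M. F. Atiyah, R. Bott, The Yang--Mills equations over Riemann surfaces, \textsl{Philos. Trans. Roy. Soc. London Ser. A} \textbf{308} (1983), 523--615.

\bibitem{BPS} J. Bochi, R. Potrie, A. Sambarino, Anosov representations and dominated splittings, \textsl{J. Eur. Math. Soc.} \textbf{21} (2019), 3343--3414.

\bibitem{BGG} S. B. Bradlow, O. Garc\'ia-Prada, P. B. Gothen, Surface group representations and $\U(p,q)$-Higgs bundles, \textsl{J. Diff. Geom.} \textbf{64} (2003), 111--170.

\bibitem{BGGH} S. B. Bradlow, O. Garc\'ia-Prada, P. B. Gothen, J. Heinloth, Irreducibility of moduli of semi-stable chains and applications to $\U(p,q)$-Higgs bundles, in \textsl{Geometry and Physics, Vol. II}, Oxford University Press, 2018.

\bibitem{BILW} M. Burger, A. Iozzi, F. Labourie, A. Wienhard, Maximal representations of surface groups: symplectic Anosov structures, \textsl{Pure Appl. Math. Q.} \textbf{1} (2005), 543--590.

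\bibitem{Co} K. Corlette, Flat $G$-bundles with canonical metrics, \textsl{J. Diff. Geom.} \textbf{28} (1988), 361--382.

\bibitem{GO} O. Garc\'ia-Prada, A. G. Oliveira, Connectedness of the moduli of $\Sp(2p,2q)$-Higgs bundles, \textsl{Q. J. Math.} \textbf{65} (2014), 931--956.

\bibitem{GKL} W. M. Goldman, M. Kapovich, B. Leeb, Complex hyperbolic manifolds homotopy equivalent to a Riemann surface, \textsl{Comm. Anal. Geom.} \textbf{9} (2001), 61--95.

\bibitem{GM} W. M. Goldman, J. J. Millson, The deformation theory of representations of fundamental groups of compact K\"ahler manifolds, \textsl{Publ. Math. IH\'ES} \textbf{67} (1988), 43--96.

\bibitem{GLT} M. Gromov, H. B. Lawson, W. Thurston, Hyperbolic $4$-manifolds and conformally flat $3$-manifolds, \textsl{Publ. Math. IH\'ES} \textbf{68} (1988), 27--45.

\bibitem{GW1} O. Guichard, A. Wienhard, Topological invariants of Anosov representations, \textsl{J. Topology} \textbf{3} (2010), 578--642.

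\bibitem{GW2} O. Guichard, A. Wienhard, Anosov representations: domains of discontinuity and applications, \textsl{Invent. Math.} \textbf{190} (2012), 357--438.

\bibitem{Hi} N. J. Hitchin, The self-duality equations on a Riemann surface, \textsl{Proc. London Math. Soc.} (3) \textbf{55} (1987), 59--126.

\bibitem{JM} D. Johnson, J. J. Millson, Deformation spaces associated to compact hyperbolic manifolds, in \textsl{Discrete Groups in Geometry and Analysis}, Progr. Math. \textbf{67}, Birkh\"auser, 1987, 48--106.

\bibitem{KLP} M. Kapovich, B. Leeb, J. Porti, A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings, \textsl{Geom. Topol.} \textbf{22} (2018), 3827--3923.

\bibitem{KP} I. Kim, P. Pansu, Density of Zariski density for surface groups, \textsl{Duke Math. J.} \textbf{163} (2014), 1737--1794.

\bibitem{La} F. Labourie, Anosov flows, surface groups and curves in projective space, \textsl{Invent. Math.} \textbf{165} (2006), 51--114.

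\bibitem{Me} W. Meyer, Die Signatur von lokalen Koeffizientensystemen und Faserb\"undeln, \textsl{Bonner Math. Schriften} \textbf{53} (1972).

\bibitem{Ra} A. Ramanathan, Stable principal bundles on a compact Riemann surface, \textsl{Math. Ann.} \textbf{213} (1975), 129--152.

\bibitem{Rm} D. A. Ramras, Yang--Mills theory over surfaces and the Atiyah--Segal theorem, \textsl{Algebr. Geom. Topol.} \textbf{8} (2008), 2209--2251.

\bibitem{Ri} R. W. Richardson, Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups, \textsl{Duke Math. J.} \textbf{57} (1988), 1--35.

\bibitem{SS} R. J. Sacker, G. R. Sell, Existence of dichotomies and invariant splittings for linear differential systems I, \textsl{J. Differential Equations} \textbf{15} (1974), 429--458.

\bibitem{Sc} P. Scott, Subgroups of surface groups are almost geometric, \textsl{J. London Math. Soc.} (2) \textbf{17} (1978), 555--565.

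\bibitem{Si} C. T. Simpson, Higgs bundles and local systems, \textsl{Publ. Math. IH\'ES} \textbf{75} (1992), 5--95.

\bibitem{SF} B. Sz.-Nagy, C. Foias, \textsl{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, 1970.

\bibitem{Wi} A. Wienhard, Representations and geometric structures, Preprint arXiv:1602.03480.

\bibitem{Xu} D. Xu, Convex-cocompact representations into the isometry group of the infinite-dimensional hyperbolic space, Preprint arXiv:2402.12294.

\end{thebibliography}
\end{document}
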